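\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Morrey's inequality with volume constraints\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be bounded and convex, and let $p>n$. We minimize $\int_\Omega|Du|^pdx$ among the functions in $W^{1,p}_0(\Omega)$ with supremum norm one whose superlevel sets obey prescribed upper bounds on their measures. We prove that the minimizer is unique up to sign and translation, and that its superlevel sets are convex. Without the bounds this is a theorem of Hynd and Lindgren, and when the domain imposes no restriction it contains a theorem of Talenti. We also obtain a Brunn--Minkowski inequality for the minimum, and a substitute for Schwarz symmetrization that stays inside a given convex domain.
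\end{abstract}

\section{Introduction}

Fix $p>n\ge2$ and a bounded domain $\Omega\subset\R^n$. Extremals are understood for two sharp forms of Morrey's inequality. The first is
\begin{equation}\label{Morrey}
\lambda_p(\Omega)\|u\|_\infty^p\le\int_\Omega|Du|^pdx,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
Hynd and Lindgren \cite{HL} proved that its extremals are multiples of one another when $\Omega$ is convex; see also \cite{EP}. The second is
\begin{equation}\label{Talenti}
\|u\|_\infty^p\le c(n,p)\,|\{u\neq0\}|^{\frac pn-1}\int_{\R^n}|Du|^pdx .
\end{equation}
Talenti \cite{Tal} showed by Schwarz symmetrization that its extremals are the multiples and translates of $\big(r^{\frac{p-n}{p-1}}-|x|^{\frac{p-n}{p-1}}\big)_+$; see \cite{Cia} for a quantitative version.

In \eqref{Morrey} the support is confined to a domain, and in \eqref{Talenti} only its measure matters. Neither proof survives when both restrictions are present. Symmetrization leaves the domain, while the Minkowski combinations used in \cite{HL} increase the measure of the support. The purpose of this paper is to treat both restrictions together. In fact, we will allow a separate volume bound at every level.

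We call $m:[0,1)\to(0,\infty]$ a {\it profile} if it is nonincreasing and $\inf m>0$. For a profile $m$, set
$$
\lambda_p(\Omega,m):=\inf\left\{\int_\Omega|Du|^pdx:\ u\in W^{1,p}_0(\Omega),\ \|u\|_\infty=1,\ |\{|u|>s\}|\le m(s)\text{ for }0\le s<1\right\}.
$$

\begin{defn*}
A function attaining $\lambda_p(\Omega,m)$ is an {\it extremal} for $(\Omega,m)$.
\end{defn*}

The profile $m\equiv\infty$ gives \eqref{Morrey}. A constant profile gives \eqref{Talenti} when a ball of volume $m$ fits in $\Omega$. When no such ball fits and $m<|\Omega|$, it gives a free boundary problem with an obstacle. Our main result covers all of these cases. Functions are always extended by zero outside their domains, and $u$ is {\it quasiconcave} if each set $\{u>s\}$ is convex.

\begin{thm}\label{main}
Let $\Omega$ be bounded, open and convex, and let $m$ be a profile. Then an extremal $u$ for $(\Omega,m)$ exists, it does not change sign, and $|u|$ is quasiconcave. Every other extremal has the form $\pm u(\cdot-a)$ for some $a\in\R^n$.
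\end{thm}

We will deduce this from the corresponding statement for penalized energies.

\begin{thm}\label{penal}
Let $\Omega$ be bounded, open and convex. Let $F:[0,1]\to[0,\infty)$ be nondecreasing and left continuous, with $F(0)=0$. Then the conclusions of Theorem \ref{main} hold for the minimizers of
$$
\int_\Omega\big(|Du|^p+F(|u|)\big)dx\qquad\text{among } u\in W^{1,p}_0(\Omega)\text{ with }\|u\|_\infty=1 .
$$
\end{thm}

No convexity or continuity of $F$ is required. If the minimizer vanishes nowhere in $\Omega$, then $a=0$, since $\Omega$ is bounded. This is the case for $F(s)=\Lambda s^p$ with $\Lambda\ge0$. So extremals for the embedding of $W^{1,p}_0(\Omega)$ into $L^\infty$ are also unique up to a factor when the full Sobolev norm is used.

Both theorems rest on a convexity property of the minimum, in which the volumes enter through an unusually small power.

\begin{thm}\label{BM}
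Let $\Omega_0,\Omega_1$ be bounded, open and convex, let $m_0,m_1$ be profiles, and let $0<t<1$. Put
$$
\Omega_t:=(1-t)\Omega_0+t\Omega_1,\qquad m_t^{\frac1{p+1}}:=(1-t)m_0^{\frac1{p+1}}+t\,m_1^{\frac1{p+1}}.
$$
Then
\begin{equation}\label{convexity}
\lambda_p(\Omega_t,m_t)\le(1-t)\lambda_p(\Omega_0,m_0)+t\lambda_p(\Omega_1,m_1).
\end{equation}
Moreover, if $m^{1/n}:=m_0^{1/n}+m_1^{1/n}$, then
\begin{equation}\label{BMineq}
\lambda_p(\Omega_0+\Omega_1,m)^{-\frac1{p-n}}\ge\lambda_p(\Omega_0,m_0)^{-\frac1{p-n}}+\lambda_p(\Omega_1,m_1)^{-\frac1{p-n}}.
\end{equation}
\end{thm}

Since $p+1>n$, inequality \eqref{convexity} produces a competitor whose level sets have no more volume than the Brunn--Minkowski {\it lower} bound for Minkowski combinations. It is this tension that forces uniqueness.

Theorem \ref{main} also supplies a replacement for the symmetrization in Talenti's proof.

\begin{cor}\label{PS}
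Let $\Omega$ be bounded, open and convex, and let $u\in W^{1,p}_0(\Omega)$. There is a nonnegative quasiconcave $v\in W^{1,p}_0(\Omega)$ with
$$
\|v\|_\infty=\|u\|_\infty,\qquad\int_\Omega|Dv|^pdx\le\int_\Omega|Du|^pdx,\qquad |\{v>s\}|\le|\{|u|>s\}|\quad(s\ge0).
$$
\end{cor}

Consequently, any bound for $\|u\|_\infty$ that is increasing in $\|Du\|_p$ and in rearrangement invariant norms of $u$ need only be tested on quasiconcave functions.

Several of our tools are classical. Minkowski combinations of level sets go back to Gabriel \cite{Gab}, Lewis \cite{Lew} and Borell \cite{Bor}. Colesanti and Salani \cite{CS} used them for the $p$-capacity, and Cardaliaguet and Tahraoui \cite{CT} for the harmonic radius. They are the basis of \cite{HL}. When the position of the maximum is prescribed, quasiconcavity is a variant of known results on convex rings \cite{CaSp,HS}. Our comparisons by dilation are instances of Lavrentiev's principle.

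These methods control the flux that leaves the maximum point. For \eqref{Morrey} the flux equals the energy, but this is no longer so once volumes are penalized. Our main observation is that the flux is still the derivative of the energy with respect to the {\it height} of the maximum. We therefore compare fluxes at every height and then integrate. Questions of convexity and uniqueness under a volume constraint also arise for liquid drops in convex potentials; we refer to \cite{DG,Drops} for results obtained there with two-point functions.

We do not settle the best known problem related to \cite{HL}, which is uniqueness in convex domains when $\|u\|_\infty$ is replaced by $\|u\|_q$ with $p<q<\infty$. For $p=n=2$ this was proved for minimizers by Lin \cite{Lin}, and very recently for all positive solutions \cite{BCDT,CLPZZ}. See \cite{BL} for $q$ close to $p$. That problem rewards large level sets instead of penalizing them, and our proof needs the opposite sign.

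Section \ref{Prop} collects the basic properties of minimizers, and Section \ref{Mink} contains the key convexity inequality. The results stated above are proved in Section \ref{Conv}. Section \ref{Ex} gives examples showing that the statements cannot be improved in certain directions.

\section{Properties of minimizers}\label{Prop}

From now on all domains are bounded, open and convex. As $p>n$, we identify $W^{1,p}_0(\Omega)$ with the continuous functions in $W^{1,p}(\R^n)$ that vanish outside $\Omega$. Bounded sequences in this space have uniformly convergent subsequences. We will use the following standard facts.

\begin{itemize}
\item[(a)] A bounded weak solution of $\Delta_pu:=\operatorname{div}(|Du|^{p-2}Du)=h$ with $h$ bounded is locally $C^1$, up to any smooth part of the boundary on which it is constant \cite{Lie}. If $h$ is a smooth function of $u$, then $u$ is smooth near the interior points where $Du\ne0$, by Schauder theory.
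\item[(b)] If $u\ge0$ is $C^1$ and $\Delta_pu\le Cu^{p-1}$ weakly in a connected open set, with $\Delta_pu$ locally bounded, then $u>0$ or $u\equiv0$ there \cite{Vaz}.
\item[(c)] For bounded, open, convex and nonempty $K_0,K_1$, we have $|K_0+K_1|^{1/n}\ge|K_0|^{1/n}+|K_1|^{1/n}$, with equality only for homothetic sets \cite{Sch}.
\item[(d)] A continuous $W^{1,p}_{\rm loc}$ map of an open subset of $\R^n$ into $\R^n$, with $p>n$, is differentiable almost everywhere, sends null sets to null sets, and satisfies the area formula \cite{EG,MM}.
\end{itemize}

For $u\ge0$ we write $\mu_u(s):=|\{u>s\}|$. This function is nonincreasing and right continuous, hence lower semicontinuous. If $u_k\to u$ uniformly and $\eta>0$, then $\mu_{u_k}(s)\ge\mu_u(s+\eta)$ for all $s\ge0$ and all large $k$. In particular,
\begin{equation}\label{lsc}
\mu_u(s)\le\liminf_{k\to\infty}\mu_{u_k}(s).
\end{equation}

Let $\M$ be the set of finite nonnegative Borel measures on $[0,1]$. The functions $F$ of Theorem \ref{penal} are exactly the functions $F(s)=\nu([0,s))$ with $\nu\in\M$. For $0\le u\le1$, define
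$$
E_\nu(u):=\int\big(|Du|^p+F(u)\big)dx=\int|Du|^pdx+\int_{[0,1]}\mu_u\,d\nu .
$$
We minimize this energy over the classes
$$
\A(\Omega):=\{u\in W^{1,p}_0(\Omega):u\ge0,\ \|u\|_\infty=1\},\qquad \A_0(\Omega):=\{u\in\A(\Omega):u(0)=1\},
$$
the second being defined when $0\in\Omega$. The respective minima will be denoted $W(\Omega,\nu)$ and $V(\Omega,\nu)$. They are attained, by \eqref{lsc} and Fatou's lemma, and
$$
W(\Omega,\nu)=\min_{x\in\Omega}V(\Omega-x,\nu).
$$

\begin{lem}\label{cont}
Suppose $\nu_k\to\nu$ weakly in $\M$, and let $u_k$ minimize $E_{\nu_k}$ in $\A(\Omega)$. Then $W(\Omega,\nu_k)\to W(\Omega,\nu)$. Along a subsequence, $u_k$ converges uniformly to a minimizer $u$ of $E_\nu$, and $\int\mu_{u_k}d\nu_k\to\int\mu_ud\nu$. The same holds for $\A_0(\Omega)$ and $V$.
\end{lem}

\begin{proof}
Let $v$ belong to the class in question, with $v(x_0)=1$. The function $v_\epsilon:=(v-\epsilon|x-x_0|)_+$ belongs to the same class. On a set $\{v_\epsilon=s\}$ with $s>0$, we have $|Dv|=\epsilon$ almost everywhere. Hence, for all but countably many $\epsilon$, all these sets are null and $\mu_{v_\epsilon}$ is continuous on $[0,1]$. For such $\epsilon$,
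$$
\limsup_{k\to\infty}E_{\nu_k}(u_k)\le E_\nu(v_\epsilon)\le\int_\Omega(|Dv|+\epsilon)^pdx+\int\mu_v\,d\nu .
$$
It follows that $\limsup_k E_{\nu_k}(u_k)\le\min E_\nu$.

Now pass to a subsequence with $u_k\to u$ weakly in $W^{1,p}$ and uniformly. Since $\mu_u(\cdot+\eta)$ is lower semicontinuous,
$$
\liminf_{k\to\infty}\int\mu_{u_k}d\nu_k\ge\int\mu_u(s+\eta)\,d\nu(s),
$$
and we may let $\eta\to0$. So both terms of the energy are lower semicontinuous along the sequence. In view of the upper bound, $u$ is a minimizer and both terms converge.
\end{proof}

Although $E_\nu$ is not convex, it has only one minimizer once the maximum point is fixed.

\begin{lem}\label{fixed}
The minimizer of $E_\nu$ in $\A_0(\Omega)$ is unique.
\end{lem}

\begin{proof}
Let $u$ and $v$ be minimizers and let $\kappa>1$. The function $v_\kappa(x):=v(\kappa x)$ minimizes $E_{\kappa^p\nu}$ in $\A_0(\Omega/\kappa)$. Set
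$$
w^+:=\max\{u,v_\kappa\}\in\A_0(\Omega),\qquad w^-:=\min\{u,v_\kappa\}\in\A_0(\Omega/\kappa).
$$
Then
$$
E_\nu(w^+)+E_{\kappa^p\nu}(w^-)=E_\nu(u)+E_{\kappa^p\nu}(v_\kappa)-(\kappa^p-1)\int\big(F(v_\kappa)-F(w^-)\big)dx .
$$
The last integrand is nonnegative, so it vanishes almost everywhere and $w^+$ is a minimizer. It also follows that $F(w^+)=F(u)$ almost everywhere, whence $F\big(\frac{u+w^+}2\big)=F(u)$ almost everywhere. Strict convexity of the Dirichlet integral now gives $w^+=u$, that is, $v_\kappa\le u$. Letting $\kappa\to1$ yields $v\le u$, and the roles of $u$ and $v$ can be exchanged.
\end{proof}

We will also need to widen the maximum point to a ball and to vary its height. For $0<M\le1$ and $\overline B_\delta\subset\Omega$, where $B_\delta$ is centered at the origin and $\overline B_0:=\{0\}$, let
$$
\A_{\delta,M}(\Omega):=\{u\in W^{1,p}_0(\Omega):0\le u\le M,\ u=M\text{ on }\overline B_\delta\}.
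$$
Note that $\A_{0,1}=\A_0$.

\begin{lem}\label{barrier}
Let $\Omega\subset B_R$, and let $u$ minimize $E_\nu$ in $\A_{\delta,M}(\Omega)$. Suppose $|\theta|=1$, $h\ge\delta$, $s>0$, and $u\le s$ on the hyperplane $\{x\cdot\theta=h\}$. Then
$$
u(x)\le\ell(x):=s\left(1-\frac{x\cdot\theta-h}{R}\right)\qquad\text{for }x\in\Omega\text{ with }x\cdot\theta>h .
$$
In particular,
\begin{equation}\label{cone}
u(x)\le M\left(1-\frac{|x|-\delta}R\right)_+\qquad\text{for }|x|\ge\delta .
\end{equation}
\end{lem}

\begin{proof}
Let $S:=\{x\in\Omega:x\cdot\theta>h,\ u(x)>\ell(x)\}$. As $\ell>0$ on $\overline\Omega\cap\{x\cdot\theta\ge h\}$, we have $u=\ell$ on $\partial S$. Replacing $u$ by $\ell$ on $S$ gives an admissible function and does not increase $\int F(u)dx$. Since $\int_SD(u-\ell)dx=0$, Jensen's inequality shows that it strictly decreases the Dirichlet integral unless $S$ is empty. For \eqref{cone}, take $h=\delta$, $s=M$ and $\theta=x/|x|$.
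\end{proof}

\section{Minkowski combinations}\label{Mink}

Throughout this section $0<t<1$ is fixed, $\Omega_0$ and $\Omega_1$ contain the origin, and $\Omega_t:=(1-t)\Omega_0+t\Omega_1$. We say that $\nu_0,\nu_1,\nu_t\in\M$ are {\it compatible} if
\begin{equation}\label{compat}
\big((1-t)b_0+tb_1\big)^{p+1}\nu_t\le(1-t)b_0^{p+1}\nu_0+t\,b_1^{p+1}\nu_1\qquad\text{for all numbers }b_0,b_1>0 .
\end{equation}
The function $(a,b)\mapsto b^{p+1}/a^p$ is convex for $a,b>0$. Therefore the measures
\begin{equation}\label{model}
\nu_i=\nu+a_i^{-p}\sigma\quad(i=0,1,t),\qquad a_t:=(1-t)a_0+ta_1,
\end{equation}
are compatible whenever $\nu,\sigma\in\M$ and $a_0,a_1$ are Borel functions on $[0,1]$ lying between two positive constants.

\begin{thm}\label{core}
Let $\nu_0,\nu_1,\nu_t$ be compatible, and let $u_i$ minimize $E_{\nu_i}$ in $\A_0(\Omega_i)$ for $i=0,1,t$. Then
\begin{equation}\label{incl}
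u_t\big((1-t)x+ty\big)\ge\min\{u_0(x),u_1(y)\}\qquad(x,y\in\R^n)
\end{equation}
and
\begin{equation}\label{Vconv}
V(\Omega_t,\nu_t)\le(1-t)V(\Omega_0,\nu_0)+tV(\Omega_1,\nu_1).
\end{equation}
\end{thm}

We first treat a regularized problem. Call $\nu$ {\it regular} if $d\nu=f(s)ds$ with $f(s)=s^{p-1}g(s)$, where $g$ is smooth and positive on $[0,1]$.

\begin{lem}\label{grad}
Let $\nu$ be regular, let $\delta>0$, and let $u$ minimize $E_\nu$ in $\A_{\delta,M}(\Omega)$. Then $u\in C^1(\Omega\setminus B_\delta)$, and there is $c>0$ such that
$$
x\cdot Du(x)\le-cu(x)<0\qquad\text{in }\Omega\setminus B_\delta .
$$
In $\Omega\setminus\overline B_\delta$, the function $u$ is smooth and satisfies $0<u<M$ and $p\Delta_pu=f(u)$.
\end{lem}

\begin{proof}
By \eqref{cone}, $u<M$ outside $\overline B_\delta$. Extending $F$ by zero to negative arguments gives a $C^1$ function, and taking positive parts does not increase the energy. So $p\Delta_pu=f(u)$ weakly in $\Omega\setminus\overline B_\delta$. By (a) and (b), $u$ is $C^1$ and positive in $\Omega\setminus B_\delta$. Smoothness will follow from (a) once the gradient bound is known.

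Let $\Omega\subset B_R$ and $L:=\max|(\log g)'|$. Choose $0<c\le\delta/R$ with $cL<p$. For $\kappa>1$, put $A:=\kappa^c$ and $w(x):=Au(\kappa x)$. By \eqref{cone} and the inequality $A\le1+c(\kappa-1)$, we have $w\le M$ outside $B_\delta$. The function $w$ minimizes
$$
\int\big(|Dw|^p+\tilde F(w)\big)dx,\qquad\tilde F(\tau):=A^p\kappa^pF(\tau/A),
$$
among the functions in $W^{1,p}_0(\Omega/\kappa)$ that take values in $[0,AM]$ and equal $AM$ on $\overline B_{\delta/\kappa}$. For $0<\tau\le M$,
$$
\frac{\tilde F'(\tau)}{f(\tau)}=\kappa^p\frac{g(\tau/A)}{g(\tau)}\ge\kappa^{p-cL}>1 .
$$
Exchange the values of $u$ and $w$ on the open set $S:=\{|x|>\delta,\ w>u\}$. Both functions remain admissible, and the sum of their energies changes by
$$
-\int_S\int_{u(x)}^{w(x)}\big(\tilde F'(\tau)-f(\tau)\big)d\tau\,dx .
$$
Thus $S$ is empty, which means that $\kappa^cu(\kappa x)\le u(x)$ for $|x|\ge\delta$. It remains to differentiate at $\kappa=1$.
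\end{proof}

\begin{lem}\label{twopoint}
Let $\nu_0,\nu_1,\nu_t$ be regular and compatible, with densities $f_0,f_1,f_t$. Let $\delta>0$ with $\overline B_\delta\subset\Omega_0\cap\Omega_1$, and let $u_i$ minimize $E_{\nu_i}$ in $\A_{\delta,M}(\Omega_i)$. Then \eqref{incl} holds, and
\begin{equation}\label{flux}
|Du_t|^{p-1}\le(1-t)|Du_0|^{p-1}+t|Du_1|^{p-1}\qquad\text{on }\partial B_\delta .
\end{equation}
\end{lem}

\begin{proof}
1. Consider the inequality
\begin{equation}\label{slide}
u_t\left(\frac{(1-t)x+ty}\kappa\right)\ge\min\{u_0(x),u_1(y)\}\qquad(x\in\overline\Omega_0,\ y\in\overline\Omega_1).
\end{equation}
It holds when $\kappa$ is so large that $\overline\Omega_t\subset B_{\kappa\delta}$. Let $\kappa$ be the smallest number in $[1,\infty)$ for which it holds, and suppose that $\kappa>1$. Then \eqref{slide} fails for some $\kappa_k\uparrow\kappa$ at points $(x_k,y_k)$, which we may assume converge to $(x,y)$. Writing $U:=u_t(\cdot/\kappa)$ and $z:=(1-t)x+ty$, we obtain
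$$
U(z)=\min\{u_0(x),u_1(y)\}=:s .
$$

As $z/\kappa\in\Omega_t$, we have $s>0$. If $s=M$, then $x,y\in\overline B_\delta$ and $z/\kappa\in B_\delta$. The left side of \eqref{slide} would then equal $M$ at $(x_k,y_k,\kappa_k)$ for large $k$, which is impossible. Thus $0<s<M$ and $DU(z)\ne0$.

If $u_0(x)>s$, then varying $x$ alone shows that $U$ has a local minimum at $z$, a contradiction. The same applies to $y$. So $u_0(x)=u_1(y)=s$, and all three functions are smooth with nonzero gradients at the respective points.

2. If $Du_0(x)\cdot\xi>0$, then moving $x$ in the direction $\xi$ shows that $DU(z)\cdot\xi\ge0$. Hence $Du_0(x)$ is a positive multiple of $DU(z)$, and likewise for $Du_1(y)$. Write
$$
Du_0(x)=e/b_0,\qquad Du_1(y)=e/b_1,\qquad b:=(1-t)b_0+tb_1,
$$
where $|e|=1$ and $b_0,b_1>0$. Given $\xi\in\R^n$, consider the curves
$$
x_\epsilon:=x+\epsilon b_0\xi-\tfrac{\epsilon^2}2b_0^3\big(D^2u_0(x)\xi\cdot\xi\big)e,\qquad
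y_\epsilon:=y+\epsilon b_1\xi-\tfrac{\epsilon^2}2b_1^3\big(D^2u_1(y)\xi\cdot\xi\big)e .
$$
Both $u_0(x_\epsilon)$ and $u_1(y_\epsilon)$ equal $s+\epsilon\,e\cdot\xi+o(\epsilon^2)$. We insert these curves in \eqref{slide}. The first order terms give $DU(z)=e/b$, and the second order terms give
$$
b^3D^2U(z)\ge(1-t)b_0^3D^2u_0(x)+t\,b_1^3D^2u_1(y).
$$
Taking the trace against the positive matrix $I+(p-2)e\otimes e$ leads to
$$
b^{p+1}\Delta_pU(z)\ge(1-t)b_0^{p+1}\Delta_pu_0(x)+t\,b_1^{p+1}\Delta_pu_1(y).
$$
By Lemma \ref{grad} and \eqref{compat}, this implies
$$
\kappa^{-p}b^{p+1}f_t(s)\ge(1-t)b_0^{p+1}f_0(s)+t\,b_1^{p+1}f_1(s)\ge b^{p+1}f_t(s)>0,
$$
which contradicts $\kappa>1$. This proves \eqref{incl}.

3. Fix a unit vector $\theta$, and now let $b_i:=1/|Du_i(\delta\theta)|$ for $i=0,1$. Apply \eqref{incl} with $x=(\delta+\epsilon b_0)\theta$ and $y=(\delta+\epsilon b_1)\theta$. As $\epsilon\downarrow0$, the right side is $M-\epsilon+o(\epsilon)$. Therefore
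$$
|Du_t(\delta\theta)|\le\big((1-t)b_0+tb_1\big)^{-1},
$$
and \eqref{flux} follows from the convexity of $b\mapsto b^{1-p}$.
\end{proof}

The next lemma converts this information on fluxes into information on energies.

\begin{lem}\label{height}
Let $\nu$ be regular and $\delta>0$. For $0<M\le1$, let $u_M$ be any minimizer of $E_\nu$ in $\A_{\delta,M}(\Omega)$. Then
$$
E_\nu(u_1)=\int_0^1\left(p\int_{\partial B_\delta}|Du_M|^{p-1}dS+f(M)|B_\delta|\right)dM .
$$
\end{lem}

\begin{proof}
Set $\mathcal E(M):=E_\nu(u_M)$. For $0<\tau\le1$ we have
$$
\mathcal E(\tau)\le E_\nu\left(\frac\tau Mu_M\right),
$$
with equality at $\tau=M$. Hence $\mathcal E$ is locally Lipschitz on $(0,1]$ and $\mathcal E(0+)=0$. At each point of differentiability, the two sides have the same derivative, so
$$
M\mathcal E'(M)=\int_\Omega\big(p|Du_M|^p+f(u_M)u_M\big)dx .
$$
Multiplying $p\Delta_pu_M=f(u_M)$ by $u_M$ and integrating over $\Omega\setminus\overline B_\delta$ shows that the right side equals
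$$
M\left(p\int_{\partial B_\delta}|Du_M|^{p-1}dS+f(M)|B_\delta|\right).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
1. Suppose first that the three measures are regular. Choosing $b_0=b_1$ in \eqref{compat} gives $f_t\le(1-t)f_0+tf_1$. Combining this with \eqref{flux} at every height $M$, and using Lemma \ref{height}, we obtain the analogue of \eqref{Vconv} for the minima over $\A_{\delta,1}(\Omega_i)$.

We now let $\delta\to0$. The class $\A_{\delta,1}$ is contained in $\A_0$. Conversely, if $v\in\A_0$ and $\epsilon>0$, then $\min\{1,(1+\epsilon)v\}\in\A_{\delta,1}$ for small $\delta$. As $F$ is continuous here, the minima converge to $V(\Omega_i,\nu_i)$. By Lemma \ref{fixed}, the minimizers converge uniformly to $u_i$. So \eqref{incl} and \eqref{Vconv} hold for regular measures.

2. In general, push each $\nu_i$ forward by the increasing affine map of $[0,1]$ onto $[2\epsilon,1-2\epsilon]$, convolve with a smooth probability density supported in $(-\epsilon,\epsilon)$, and add $\epsilon s^{p-1}ds$. The resulting measures are regular. They are compatible, because each of the three operations preserves \eqref{compat}. They converge weakly to $\nu_i$ as $\epsilon\to0$, and we conclude by Lemmas \ref{cont} and \ref{fixed}.
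\end{proof}

\begin{cor}\label{qc}
Let $\Omega\subset B_R$, and let $u$ minimize $E_\nu$ in $\A_0(\Omega)$. For $0<s<1$, put
$$
K_s:=\{u>s\},\qquad h(\theta,s):=\sup_{x\in K_s}x\cdot\theta\quad(|\theta|=1).
$$
Then $u$ is quasiconcave, $\{u=s\}=\partial K_s$ and $K_s\subset B_{R(1-s)}$. Moreover, $h(\theta,\cdot)$ is locally Lipschitz on $(0,1)$.
\end{cor}

\begin{proof}
Quasiconcavity is \eqref{incl} with three equal domains and three equal measures. The inclusion follows from \eqref{cone}. Lemma \ref{barrier} applies with $h=h(\theta,s)$. It shows that $u<s$ outside $\overline K_s$, and that
$$
0\le h(\theta,s')-h(\theta,s)\le R\,\frac{s-s'}s\qquad(0<s'<s<1).\qedhere
$$
\end{proof}

\section{Convex domains}\label{Conv}

We begin with Theorem \ref{penal}. Fix $\nu\in\M$, and suppose that two minimizers of $E_\nu$ in $\A(\Omega)$ take the value $1$ at $x_0$ and $x_1$, respectively. For $t\in\{0,\frac12,1\}$, set
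$$
\Omega_t:=\Omega-\big((1-t)x_0+tx_1\big),
$$
and let $u_t$ be the minimizer of $E_\nu$ in $\A_0(\Omega_t)$. By Lemma \ref{fixed}, $u_0$ and $u_1$ are translates of the two given minimizers. Our aim is to show that $u_0=u_1$.

Since $\Omega$ is convex, $\Omega_{1/2}=\frac12\Omega_0+\frac12\Omega_1$. In view of \eqref{Vconv},
\begin{equation}\label{allmin}
E_\nu(u_0)=E_\nu(u_{1/2})=E_\nu(u_1)=W(\Omega,\nu)=:W .
\end{equation}
We will write $K^t_s:=\{u_t>s\}$.

\begin{prop}\label{translates}
For each $s\in(0,1)$ there is $c(s)\in\R^n$ such that $K^t_s=K^0_s+t\,c(s)$ for $t=\frac12$ and $t=1$.
\end{prop}

\begin{proof}
Put $a_i:=|K^i_s|^{1/(p+1)}$ for $i=0,1$, and $a:=\frac12(a_0+a_1)$. Let $\delta_s$ be the Dirac mass at $s$, and let $v_\epsilon$ minimize $E_{\nu+\epsilon a^{-p}\delta_s}$ in $\A_0(\Omega_{1/2})$. We apply \eqref{Vconv} to the measures \eqref{model} with $\sigma=\epsilon\delta_s$, and use $u_0$ and $u_1$ as competitors on the right side. Together with \eqref{allmin}, this gives
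$$
W+\epsilon a^{-p}\mu_{v_\epsilon}(s)\le V(\Omega_{1/2},\nu+\epsilon a^{-p}\delta_s)\le W+\frac\epsilon2\left(a_0^{-p}|K^0_s|+a_1^{-p}|K^1_s|\right)=W+\epsilon a .
$$
By Lemmas \ref{cont} and \ref{fixed}, $v_\epsilon\to u_{1/2}$ uniformly as $\epsilon\to0$. Hence $|K^{1/2}_s|\le a^{p+1}$, by \eqref{lsc}.

On the other hand, \eqref{incl} gives $K^{1/2}_s\supset\frac12K^0_s+\frac12K^1_s$. Using (c) and $p+1>n$, we find
$$
a^{\frac{p+1}n}\ge|K^{1/2}_s|^{\frac1n}\ge\left|\tfrac12K^0_s+\tfrac12K^1_s\right|^{\frac1n}\ge\tfrac12a_0^{\frac{p+1}n}+\tfrac12a_1^{\frac{p+1}n}\ge a^{\frac{p+1}n}.
$$
Equality must hold at each step. The last equality forces $a_0=a_1$. By (c), $K^1_s$ is then a translate of $K^0_s$. Finally, $K^{1/2}_s=\frac12K^0_s+\frac12K^1_s$, as these are nested open convex sets of equal measure.
\end{proof}

It remains to rule out that different levels are moved by different amounts.

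\begin{prop}\label{shear}
We have $c\equiv0$. Consequently, $u_0=u_1$.
\end{prop}

\begin{proof}
1. The number $c(s)\cdot\theta$ is the difference of the support functions of $K^1_s$ and $K^0_s$. By Corollary \ref{qc}, $c$ is locally Lipschitz on $(0,1)$ and $c(s)\to0$ as $s\to1$. The three functions $u_t$ have the same distribution function, so by \eqref{allmin} they have the same Dirichlet integral.

2. Let $t\in\{\frac12,1\}$. Since $\{u_t=s\}=\partial K^t_s$, the map
$$
\Phi(x):=x+t\,c(u_0(x))
$$
is a bijection of $\{0<u_0<1\}$ onto $\{0<u_t<1\}$, with inverse $z\mapsto z-t\,c(u_t(z))$. Both maps are continuous and belong to $W^{1,p}_{\rm loc}$, so (d) applies to them. Define $q:=c'(u_0)\cdot Du_0$, with the usual convention that products with $Du_0$ vanish where $Du_0=0$. Then $\det D\Phi=1+tq$ almost everywhere.

The preimage under $\Phi$ of a null set is null. We may therefore differentiate the identity $u_t\circ\Phi=u_0$ almost everywhere. This shows that $1+tq\neq0$ and
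$$
Du_t\circ\Phi=\frac{Du_0}{1+tq}.
$$
Where they are nonzero, $Du_0(x)$ and $Du_t(\Phi(x))$ are inner normals at corresponding boundary points of an open convex set and its translate. They cannot point in opposite directions, so $1+tq>0$ almost everywhere. The area formula now gives
$$
\int|Du_t|^pdx=\int_{\{0<u_0<1\}}|Du_0|^p(1+tq)^{1-p}dx .
$$
This quantity is the same for $t=0,\frac12,1$. By the strict convexity of $r\mapsto r^{1-p}$, we conclude that $q=0$ almost everywhere.

3. Let $\varphi\in C_c^\infty(0,1)$, and consider the vector field
$$
X(x):=\int_0^{u_0(x)}\varphi(s)c'(s)\,ds .
$$
It has compact support and belongs to $W^{1,p}(\R^n;\R^n)$. Its divergence is $\varphi(u_0)q=0$. Hence
$$
0=-\int x\,\operatorname{div}X\,dx=\int X\,dx=\int_0^1\varphi(s)c'(s)|K^0_s|\,ds .
$$
Thus $c'=0$ almost everywhere, and $c\equiv0$ by step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{penal}]
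Nonnegative minimizers exist. They are quasiconcave by Corollary \ref{qc}, and they are translates of one another by Proposition \ref{shear}. If $u$ is any minimizer, then so is $|u|$. The set $\{u\ne0\}$ is therefore convex, and $u$ cannot change sign.
\end{proof}

We now return to the constrained problem. Replacing a profile $m(s)$ by $m(s+)$, or truncating it at a constant larger than $|\Omega|$, does not change the admissible functions. So we may assume that $m$ is bounded and right continuous. We set $m(1):=m(1-)$, which makes $m$ lower semicontinuous on $[0,1]$.

The constraints are not convex. Nevertheless, the uniqueness just proved yields a Lagrange multiplier.

\begin{prop}\label{mult}
There is $\nu\in\M$ such that the nonnegative extremals for $(\Omega,m)$ are exactly the minimizers of $E_\nu$ in $\A(\Omega)$, and
\begin{equation}\label{dual}
\lambda_p(\Omega,m)=W(\Omega,\nu)-\int m\,d\nu .
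\end{equation}
\end{prop}

\begin{proof}
1. Define $J(\nu):=W(\Omega,\nu)-\int m\,d\nu$. By Lemma \ref{cont}, $J$ is weakly upper semicontinuous on $\M$. Choose $v\in\A(\Omega)$ with $|\{v>0\}|\le\frac12\inf m$. Then
$$
J(\nu)\le\int|Dv|^pdx-\tfrac12(\inf m)\,\nu([0,1]).
$$
It follows that $J$ attains its maximum at some $\nu$. By Theorem \ref{penal}, all minimizers of $E_\nu$ in $\A(\Omega)$ have the same distribution function $\mu$.

2. Let $0\le s<1$, and let $v_\epsilon$ minimize $E_{\nu+\epsilon\delta_s}$ in $\A(\Omega)$. The maximality of $\nu$ gives
$$
W(\Omega,\nu)+\epsilon\mu_{v_\epsilon}(s)\le W(\Omega,\nu+\epsilon\delta_s)\le W(\Omega,\nu)+\epsilon m(s).
$$
By Lemma \ref{cont} and \eqref{lsc}, $\mu(s)\le m(s)$.

Next, let $w_\epsilon$ minimize $E_{(1-\epsilon)\nu}$. In the same way,
$$
W(\Omega,\nu)-\epsilon\int\mu_{w_\epsilon}d\nu\le W(\Omega,(1-\epsilon)\nu)\le W(\Omega,\nu)-\epsilon\int m\,d\nu .
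$$
Lemma \ref{cont} then gives $\int\mu\,d\nu\ge\int m\,d\nu$. Since $\mu\le m$, these two integrals are equal.

3. By step 2, each minimizer of $E_\nu$ satisfies the constraints and has Dirichlet integral $J(\nu)$. If $v\in\A(\Omega)$ satisfies the constraints, then
$$
\int|Dv|^pdx\ge E_\nu(v)-\int m\,d\nu\ge J(\nu),
$$
and equality requires that $v$ minimize $E_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A function $u$ is extremal if and only if $|u|$ is. The claim therefore follows from Proposition \ref{mult} and Theorem \ref{penal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
1. We may normalize $m_0$ and $m_1$ as above, since this leaves the right side of \eqref{convexity} unchanged and does not decrease the left side. Let $\nu$ be the multiplier for $(\Omega_t,m_t)$, and put
$$
a_i:=m_i^{1/(p+1)},\qquad\nu_i:=(a_t/a_i)^p\,\nu\qquad(i=0,1,t).
$$
These measures are of the form \eqref{model}, and
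$$
(1-t)\int m_0\,d\nu_0+t\int m_1\,d\nu_1=\int a_t^{p+1}d\nu=\int m_t\,d\nu .
$$
For $i=0,1$, translate $\Omega_i$ so that a nonnegative extremal for $(\Omega_i,m_i)$ has its maximum at the origin. Then
$$
V(\Omega_i,\nu_i)\le\lambda_p(\Omega_i,m_i)+\int m_i\,d\nu_i .
$$
By \eqref{Vconv},
$$
W(\Omega_t,\nu)\le V(\Omega_t,\nu)\le(1-t)\lambda_p(\Omega_0,m_0)+t\lambda_p(\Omega_1,m_1)+\int m_t\,d\nu .
$$
In view of \eqref{dual}, this is \eqref{convexity}.

2. Observe that $\lambda_p(r\Omega,r^nm)=r^{n-p}\lambda_p(\Omega,m)$ for $r>0$. Set $r_i:=\lambda_p(\Omega_i,m_i)^{-1/(p-n)}$, so that $\lambda_p(\Omega_i/r_i,m_i/r_i^n)=1$. We apply \eqref{convexity} to these two pairs with $t=r_1/(r_0+r_1)$. The power mean of order $1/(p+1)$ is at most that of order $1/n$, and $\lambda_p$ is nonincreasing in the profile. Hence
$$
\lambda_p\left(\frac{\Omega_0+\Omega_1}{r_0+r_1},\frac m{(r_0+r_1)^n}\right)\le1,
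$$
which is \eqref{BMineq} after rescaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{PS}]
We may assume $\|u\|_\infty=1$. Let $v_k$ be a nonnegative extremal for the profile $\mu_{|u|}+1/k$. It is quasiconcave, and its Dirichlet integral is at most that of $u$. A subsequence converges weakly and uniformly to a quasiconcave function $v$, which has the stated properties by \eqref{lsc}.
\end{proof}

\section{Nonuniqueness}\label{Ex}

The annuli and bow tie domains of \cite{HL} show that convexity cannot simply be dropped from Theorem \ref{main}. We close with two examples in convex domains. The first shows that translations must be allowed even when no ball of the prescribed volume fits in $\Omega$.

\begin{ex}
Let $\Omega=(-L,L)\times(-1,1)^{n-1}$ with $L\ge1$, and let $m$ be a constant larger than $|B_1|$. An extremal $u$ satisfies $\int|Du|^pdx\le\lambda_p(B_1)$. By Morrey's H\"older estimate, $\{u\neq0\}$ contains a ball whose radius $\rho>0$ does not depend on $L$. This set is convex and has measure at most $m$, so its diameter is at most $C(n)m\rho^{1-n}$. For large $L$, the extremal can therefore be moved along the first axis.
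\end{ex}

The second example shows that the upper bounds on the volumes cannot be replaced by equalities.

\begin{ex}
Let $\Omega=B_3$, and define
$$
w(x):=\begin{cases}1-|x|/2,&|x|\le1,\\ 1/2,&1\le|x|\le2,\\ (3-|x|)/2,&2\le|x|\le3.\end{cases}
$$
For $|a|\le1$, set
$$
w_a(x):=\min\left\{w(x),\tfrac12\right\}+\left(w(x-a)-\tfrac12\right)_+ .
$$
These functions all have the same distribution function and the same Dirichlet integral. By the P\'olya--Szeg\H o inequality, each has least Dirichlet integral among the functions in $W^{1,p}_0(B_3)$ with that distribution. However, no two of them are translates. This is the plateau phenomenon familiar from \cite{BZ}.
\end{ex}

\end{document}
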